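# Admissible $W$-graphs of type $B$ and Lusztig's asymptotic algebra

Claude

*Autonomous unpublished manuscript*

## Introduction

Many objects of Lie theory are encoded by a graph with a few integer labels. For representations of Iwahori–Hecke algebras these are the $W$-graphs of Kazhdan and Lusztig [KL]. The most important examples, the left cells, are defined by a recursion whose output is hard to control. Stembridge [St1] isolated three properties that they share: the weights are nonnegative integers, they are symmetric in a certain sense, and the graph is bipartite. He called such graphs *admissible* and posed the problem of classifying the strongly connected ones, the admissible cells.

Stembridge solved the problem for dihedral groups, where the answer is given by Dynkin diagrams of type ADE, and for several groups of small rank. He also proved that every finite Coxeter group has only finitely many admissible cells [St2]. For symmetric groups, Chmutov [Ch] determined the subgraphs formed by the two-way edges, and Nguyen [Ng] proved that every admissible cell is a Kazhdan–Lusztig cell. Recent work such as [DZ] studies particular graphs. We know of no classification for any other series of irreducible groups of unbounded rank.

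This paper gives one for the series $B_n$. The answer is expressed through Lusztig's asymptotic algebra $J=\bigoplus_{\mathbf c}J_{\mathbf c}$, where $\mathbf c$ runs over the two-sided cells.

**Main theorem.** *Let $W$ be of type $B_n$. The admissible $W$-cells are exactly*

a. *the Kazhdan–Lusztig cells of $\mathfrak S_n$, with $s_0$ added to all vertex labels or to none, and*

b. *the graphs of the transitive based modules of the rings $J_{\mathbf c}$.*

*Only the trivial and the sign graph occur in both lists. Non-isomorphic based modules give non-isomorphic cells.*

The rings $J_{\mathbf c}$ are known explicitly [BFO], and their based modules play the part of the Dynkin diagrams in the dihedral case. We list these modules for $n\le5$, but do not enumerate them in general. Type $D$ and the exceptional types are not treated.

The method comes from Hahn's dissertation [Ha], which builds on Geck's leading matrix coefficients [GJ] and on Gyoja [Gy]. Over a valued field with formally real residue field, invariant forms single out the *balanced* lattices, and these reduce to $J$-modules. The vertex idempotents and edge operators of a $W$-graph can then be compared with elements of $J$. We prove by induction on the rank that every admissible graph is balanced and that its vertices form an orthonormal basis of the resulting $J$-module.

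The first section fixes notation. The second shows that a balanced graph is built from $J$-modules. It uses the Knizhnik–Zamolodchikov connection and a degree argument familiar from the theory of parabolic bundles [Si]. The third describes $J$ by bitableaux, with linear versions of the operators of [KL] and [Ga]. The fourth contains the induction and the classification.

## 1 $W$-graphs and Hecke algebras

**1.1 Convention:** Let $W=W_n$ be of type $B_n$, with generators $S=\{s_0,\dots,s_{n-1}\}$ and $s_0s_1$ of order $4$. Let $H$ be its Hecke algebra over $\mathbb R[v^{\pm1}]$, with $(T_s-v)(T_s+v^{-1})=0$. Put $u=v+v^{-1}$. The Kazhdan–Lusztig basis $(C_w)$ is normalised by $C_s=T_s+v^{-1}$, and $*$ is the antiautomorphism $T_w\mapsto T_{w^{-1}}$. An index $j$ stands for $s_j$. Nonnegativity of matrices and vectors is meant entrywise.

**1.2 Definition ($W$-graphs):** Consider a finite set $V$ with labels $\tau(\xi)\subseteq S$ and real weights $m(\eta\to\xi)$ that vanish when $\tau(\xi)\subseteq\tau(\eta)$. Let $e_s$ be the diagonal projection of $\mathbb R^V$ onto the vertices with $s\in\tau$. Let $x_s$ have $(\xi,\eta)$-entry $m(\eta\to\xi)$ if $s\in\tau(\xi)\setminus\tau(\eta)$, and $0$ otherwise, so that $x_s=e_sx_s(1-e_s)$.

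These data form a *$W$-graph* if $C_s\mapsto ue_s+x_s$ is a representation of $H$. Its *cells* are its strongly connected components.

The graph is *admissible* if it is bipartite, all weights lie in $\mathbb N$, and $m(\eta\to\xi)=m(\xi\to\eta)$ whenever $\tau(\xi)$ and $\tau(\eta)$ are incomparable. Admissibility passes to cells and to parabolic restrictions. (The labels in [St1] are the complements of ours.)

**1.3 Theorem (the asymptotic algebra; see [L1], [L3, Ch. 15, 18], [Ha, §§2.3, 4.3]):** The real algebra $J$ has a basis $(t_w)_{w\in W}$ with structure constants in $\mathbb N$. Its unit is the sum of the orthogonal idempotents $t_d$, where $d$ runs over the Duflo involutions. With $t_w^*=t_{w^{-1}}$, left or right multiplication by $h^*$ is the transpose of multiplication by $h$. Moreover:

a. There is a homomorphism $\phi:H\to J[v^{\pm1}]$, bijective over $\mathbb R(v)$, with $\phi(C_s)=u\hat e_s+\hat x_s$. Here $\hat e_s=\sum_{sd<d}t_d$, and $\hat x_s$ is an $\mathbb N$-combination of the $t_w$. The $\hat e_s$ and $\hat x_s$ generate $J$.

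b. Write $\Delta(E)$ for the $H$-module obtained from a $J$-module $E$ through $\phi$. The left cell graphs are the $\Delta(Jt_d)$. The simple $J$-modules $V_\lambda$ are indexed by $\operatorname{Irr}W$, and we put $\Delta_\lambda=\Delta(V_\lambda)$. The $\lambda$ belonging to one $J_{\mathbf c}$ form a *family*.

c. For $w\in\mathbf c$ we have $\phi(v^{-\mathbf a(w)}C_w\varepsilon_{\mathbf c})\equiv t_w \bmod v^{-1}$, where $\varepsilon_{\mathbf c}$ is the central idempotent of the family.

d. Let $N_\lambda$ be the scalar by which the sum of all reflections acts on $\lambda$. It is constant on families, and it increases strictly when one moves down in the order of two-sided cells (towards $w_0$).

**1.4 Definition (based modules):** A *based module* is a $J$-module with a basis in which every $t_w$ acts by a matrix over $\mathbb N$ and $t_w^*$ acts by its transpose. It is *transitive* if no proper nonempty subset of the basis spans a submodule. Its *graph* is given by $e_s=\hat e_s$ and $x_s=\hat x_s$.

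## 2 Representations I: Balancedness

**2.1 Lemma and Definition (balanced graphs):** Put $\mathcal O=\mathbb R[[v^{-1}]]$ and $\Lambda=\phi^{-1}(\mathcal O\otimes J)$, so that $\Lambda/v^{-1}\Lambda=J$. Suppose that each simple module over $\mathbb R((v^{-1}))$ is given in a basis in which all $T_s$ are symmetric. Then $\Lambda$ consists of the elements whose matrices have entries in $\mathcal O$.

A $W$-graph is *balanced* if $\mathcal O^V$ is stable under $\Lambda$. In that case $J$ acts on $\mathbb R^V$, and $\hat e_s$ acts as $e_s$.

*Proof.* By 1.3.c, $\Lambda$ is stable under $*$. For $h\in\Lambda$, the trace of $h^*h$ on a simple module lies in $\mathcal O$, and it is the sum of the squares of the entries of $h$. The residue field is formally real, so all entries lie in $\mathcal O$ (this is the argument of [Ha, §2.1]). Equality follows because $\Lambda$ is a maximal order. Finally, $\hat e_s$ is the reduction of $C_s/u$. ∎

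**2.2** In a balanced graph $x_s$ need not act as $\hat x_s$. To compare the two, we study lattices at roots of unity. We use complex scalars for the rest of this section.

Fix a rational number $k_0\ge1$, and put $R=\mathbb C[[z]]$ and $k=k_0+z$. For a $W$-module $E$, consider the connection
$$\nabla=d+k\sum_t\frac{d\alpha_t}{\alpha_t}(1-t)$$
on the complement of the reflecting hyperplanes. Here $t$ runs over the reflections and $\alpha_t$ is the root of $t$. Its horizontal sections form an $H_R$-lattice $K(E)$, on which $T_s$ acts as $v$ times the half-turn monodromy. Here $v=e^{\pm\pi\mathrm ik}$, the sign depending only on the orientation. Every completion of $\mathbb C[v^{\pm1}]$ at a root of unity arises in this way.

The lattice $K(E)$ is the image under the KZ functor of the standard Cherednik module of $E$, whose lowest Euler weight is $n/2-kN_E$. We use the following result, from [GGOR, Thm. 5.15 and its proof]; see also [CGG, §4].

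> $H_R$ has a filtration with sections $\bigoplus_{N_E=N}K(E)^{\dim E}$, where $E$ is irreducible and the larger values of $N$ occur as submodules.

By 1.3.b and 1.3.d, the Kazhdan–Lusztig basis gives the same filtration, with sections $\bigoplus_{N_\lambda=N}\Delta_\lambda^{\dim\lambda}$. Hence, as in [CGG, §4], the $K(E)$ with $E$ irreducible and $N_E=N$ are exactly the $\Delta_\lambda\otimes R$ with $N_\lambda=N$.

For each reflection $t$, fix a simple reflection $s(t)$ conjugate to it.

**2.3 Lemma (slopes):** Suppose that $\sum_tt$ acts on $E$ by the scalar $N$. Put $Q=K(E)$ and $\bar Q=Q/zQ$. Let $U_s\subseteq\bar Q$ be the image of $Q\cap C_sQ[z^{-1}]$. For a submodule $X\subseteq\bar Q$ put
$$\mu(X)=\sum_t\bigl(2\dim(X\cap U_{s(t)})-\dim X\bigr)-N\dim X .$$
Then $\mu(X)\le0$. Equality holds only if $X$ is the image of $K(E')$ for a $W$-submodule $E'\subseteq E$.

*Proof.* The residue of $\nabla$ along the hyperplane of $s$ has eigenvalues $0$ and $2k$. Neither is a negative integer. So each vector of $E^s$ is the value, at a generic point of the hyperplane, of a unique holomorphic horizontal section. By uniqueness, these sections are fixed by the half-turn monodromy. They form a direct summand of $Q$ of rank $\dim E^s$, which is therefore $Q\cap C_sQ[z^{-1}]$.

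Now set $z=0$. Then $X$ is a $W$-equivariant local subsystem, of rank $r$ say. Restrict it to a generic affine line through the base point. The singularities are regular, so $X$ extends to a subbundle $Y$ of the trivial bundle $\mathbb P^1\times E$ that is stable under the residues.

Let $m_t$ be the dimension of the $t$-fixed part of the fibre of $Y$ on the hyperplane of $t$. Counting holomorphic horizontal sections of $Y$ as above gives $m_t=\dim(X\cap U_{s(t)})$. The residue at infinity is the scalar $-k_0(n^2-N)$, since there are $n^2$ reflections. The residue formula yields
$$\deg Y=-2k_0\sum_t(r-m_t)+k_0(n^2-N)r=k_0\,\mu(X).$$
A subbundle of a trivial bundle has degree $\le0$, with equality only if it is constant. A constant $Y$ is stable under all $t$, so it comes from a $W$-submodule. ∎

**2.4 Theorem (structure of balanced graphs):** For a balanced $W$-graph, let $F^{\ge N}\subseteq\mathbb R^V$ be the sum of the $J$-isotypic components with $N_\lambda\ge N$. Then:

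a. $F^{\ge N}[v^{\pm1}]$ is the intersection of $\mathbb R[v^{\pm1}]^V$ with the sum of the corresponding $H$-isotypic components over $\mathbb R(v)$. In particular $F^{\ge N}$ is stable under all $x_s$.

b. On $F^{\ge N}/F^{>N}$, the operator $x_s$ acts as $\hat x_s$.

*Proof.* View the graph as a trivial vector bundle $M$ on the projective line with coordinate $v$. Let $M^{\ge N}$ be the subbundle defined by the $H$-isotypic components with $N_\lambda\ge N$, and put $P_N=M^{\ge N}/M^{>N}$. For each bundle $P$ with an $H$-action that occurs below, let $C_sP$ be the subbundle defined generically by the image of $C_s$. Put
$$f(P)=\sum_t\bigl(2\deg C_{s(t)}P-\deg P\bigr).$$
The subbundle $C_sM$ is spanned by vertices, so $f(M)=0$. The graded pieces of $C_sM$ embed in the $C_sP_N$ with torsion cokernel, so $f(M)\le\sum_Nf(P_N)$.

*Step 1: We have $f(P_N)\le N\deg P_N$.*

Put $P=P_N$. Let $\mathcal E_\lambda$ be the sheaf of regular $H$-linear maps $\Delta_\lambda\to P$, and let
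$$Q=\bigoplus_\lambda\Delta_\lambda\otimes\mathcal E_\lambda\subseteq P$$
be the image of evaluation. Since $C_s\Delta_\lambda$ is constant of rank $\frac12(\chi_\lambda(1)+\chi_\lambda(s))$, we have $f(Q)=N\deg Q$.

We have $Q=P$ at $\infty$, because the graph is balanced and $\Lambda$ is a product of matrix algebras over $\mathcal O$. The same holds at $0$, because all matrices of the $C_s$ are invariant under $v\mapsto v^{-1}$. It also holds at every other point that is not a root of unity, because the Schur elements are units there.

At a root of unity, $Q$ has the form $K(E)$ of Lemma 2.3, by 2.2. For $j\ge1$ let $X_j\subseteq\bar Q$ be the image of $z^jP\cap Q$. Then $P/Q$ has length $\sum_j\dim X_j$, and $C_sP/C_sQ$ has length at most $\sum_j\dim(X_j\cap U_s)$. So this point contributes at most $\sum_j\mu(X_j)\le0$ to $f(P)-N\deg P$.

Suppose that $P\ne Q$ at this point. Then $X_1\neq0$. If $\mu(X_1)=0$, there would be a direct summand $Q'\cong\Delta_\lambda\otimes R$ of $Q$ with $z^{-1}Q'\subseteq P$, contrary to the definition of $Q$. This proves the inequality, and shows that equality forces $P=Q$.

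*Step 2: Conclusion.*

We have $\deg M=0$ and $\deg M^{\ge N}\le0$. Summation by parts gives
$$0=f(M)\le\sum_NN\deg P_N\le0 .$$
So every $M^{\ge N}$ has degree $0$ and is therefore constant. Reduction at $\infty$ identifies its fibre with $F^{\ge N}$, which proves a.

Moreover $P_N=\bigoplus\Delta_\lambda\otimes\mathcal E_\lambda$. As $P_N$ is trivial, so is each $\mathcal E_\lambda$. Thus $P_N$ is isomorphic to a direct sum of modules $\Delta_\lambda$ by a constant matrix, which proves b. ∎

## 3 Representations II: Bitableaux

**3.1 Convention (the seminormal form; see [GP, Ch. 10]):** We index $\operatorname{Irr}W_n$ by bipartitions $\lambda=(\alpha,\beta)$ of $n$, with $((n),\emptyset)$ the trivial character. A box $(i,j)$ of $\alpha$ has sign $+1$ and *position* $j-i+\frac12$. A box $(i,j)$ of $\beta$ has sign $-1$ and position $j-i-\frac12$.

Two bipartitions are in the same family exactly when they have the same multiset of positions, and $N_\lambda$ is twice the sum of the positions. Removable boxes are called *corners*. We call $\lambda$ *one-sided* if $\alpha$ or $\beta$ is empty.

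A *violation* of $\lambda$ is a box of one of the following two kinds:

- $(i,j)\in\beta$ with $j\ge2$ and $(i,j-1)\notin\alpha$;
- $(i,j)\in\alpha$ with $i\ge2$ and $(i-1,j)\notin\beta$.

Lusztig's *special* characters are those without violations.

The simple module $\lambda$ has an orthonormal basis of standard bitableaux $T$. The Jucys–Murphy element $L_j$ acts on $T$ by $\pm v^{2p}$, where $\pm$ and $p$ are the sign and position of the $j$th box. We have $L_1=T_0$. For $j\ge1$, let $r$ be the eigenvalue of $L_jL_{j+1}^{-1}$ on $T$. Then
$$C_jT=\gamma\,T+\sqrt{\gamma(u-\gamma)}\;s_jT,\qquad \gamma=\frac{v-v^{-1}r}{1-r},$$
where a nonstandard tableau is read as $0$.

Lemma 2.1 applies to these bases. So $\Lambda_{n-1}\subseteq\Lambda_n$, the tableaux form a basis of $V_\lambda$, and $V_\lambda=\bigoplus_aV_{\lambda-a}$ as a $J_{n-1}$-module, where $a$ runs over the corners.

Expanding gives $C_j=u\hat e_j+Y_j+O(v^{-1})$, with $Y_0=0$. For $j\ge1$, let $p$ and $q$ be the positions of the boxes $j$ and $j+1$.

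- If $p\ne q$, then $\hat e_jT$ is $T$ for $p<q$ and $0$ for $p>q$. Also $Y_jT=s_jT$ for $|p-q|\ge2$, and $Y_jT=\sqrt2\,s_jT$ for $|p-q|=1$.
- If $p=q$, then $\hat e_jT=\frac12(T+s_jT)$ and $Y_jT=0$.

The *word* of $T$ is its sequence of positions. Let $1_{\mathbf i}\in J$ be the projection onto the tableaux with word $\mathbf i$, and let $E_{\mathbf i}\in\Lambda$ be the same projection before reduction. Let $\sigma_j\in J$ multiply a tableau by the sign of its $j$th box.

**3.2 Lemma and Definition (operators on a balanced graph):** For a balanced $W$-graph the following hold.

a. If the weights are integers, then every $t_w$, every $1_{\mathbf i}$ and every family idempotent acts by an integer matrix.

b. For $n\geq 2$ let $s=s_{n-2}$ and $t=s_{n-1}$, and define
$$\omega=(1-\hat e_s)\hat e_t\,(Y_s+Y_t)\,\hat e_s(1-\hat e_t)\in J .$$
If the graph is admissible, then $\omega^*$ acts as the transpose of $\omega$.

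c. Let $\mathbf i$ be a word with $i_j>i_{j+1}$, and let $\mathbf i'=s_j\mathbf i$. Then the *swap* $\psi=1_{\mathbf i'}Y_j1_{\mathbf i}\in J$ acts as $1_{\mathbf i'}x_j1_{\mathbf i}$.

*Proof.* a. By interpolation, $E_{\mathbf i}$ is a polynomial in the $L_j^2$ with coefficients in $\mathbb Z((v^{-1}))$. Each $\varepsilon_{\mathbf c}$ is a sum of such elements. Now use 1.3.c.

b. Put $h=u^{-2}(u-C_s)C_tC_s$. Insert the expansion of 3.1. This shows that $h\in\Lambda$, and that $\omega$ is the reduction of $h$ multiplied by $(1-\hat e_s)\hat e_t$ on the left and by $\hat e_s(1-\hat e_t)$ on the right.

Now insert $C_s=ue_s+x_s$ and $C_t=ue_t+x_t$ instead. We find that $\omega$ acts as $(1-e_s)e_t\,x_t\,e_s(1-e_t)$, and that $\omega^*$ acts as $e_s(1-e_t)\,x_s\,(1-e_s)e_t$. These matrices contain only weights between vertices with incomparable labels. They are therefore transposes of each other.

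c. The element $\psi$ is the reduction of $E_{\mathbf i'}C_jE_{\mathbf i}$. Apply Theorem 2.4 to the restriction of the graph to $W_j$, with $N=2(i_1+\dots+i_j)$, and write $F=F^{\ge N}$. Then $F\otimes\mathcal O$ is preserved by $E_{\mathbf i}$ and annihilated by $E_{\mathbf i'}$. Also $e_j$ preserves $F$, because $\hat e_j$ commutes with all word projections.

For $m\in1_{\mathbf i}\mathbb R^V$ we have $e_jm=0$ and $E_{\mathbf i}m=m+v^{-1}m_1+\cdots$ with $m_1\in F$. Hence $C_jE_{\mathbf i}m\equiv x_jm+e_jm_1 \bmod v^{-1}$. Applying $E_{\mathbf i'}$ gives the claim. ∎

**3.3** If $a\ne b$ are corners of $\lambda$, then $\lambda$ is the only bipartition of $n$ that contains both $\lambda-a$ and $\lambda-b$. Suppose that a subalgebra of $J_n$ contains $J_{n-1}$, and contains elements with nonzero blocks $V_{\lambda-a}\to V_{\lambda-b}$ and $V_{\lambda-b}\to V_{\lambda-a}$. Then it contains $\operatorname{End}(V_{\lambda-a}\oplus V_{\lambda-b})\subseteq\operatorname{End}V_\lambda$. The same holds for subalgebras of $\Lambda_n$ containing $\Lambda_{n-1}$, if each of the two blocks has an entry that is a unit.

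A bipartition with a single corner is a one-sided rectangle. For $n\ge3$, no bipartition of $n-1$ lies in two such rectangles of size $n$. For $n=2$, the row and the column are separated by $C_1/u$.

If $n=k(k+1)$ with $k\ge2$, we call the two rectangles $\rho=((k^{k+1}),\emptyset)$ and $\rho=(\emptyset,((k+1)^k))$ *exceptional*. Moving the corner of $\rho$ into the empty component gives a bipartition $\rho^\flat$ of the same family. It has three corners $a,b,c$, at positions $p-1,p,p+1$, where $b$ is the moved box.

**3.4 Lemma (local generation):** For $n\ge2$, let $\mathcal A\subseteq J_n$ be generated by $J_{n-1}$, $\hat e_{n-1}$, $\omega$ and $\omega^*$.

a. $\mathcal A$ contains $\operatorname{End}V_\lambda$, unless $\lambda$ is an exceptional $\rho$ or the corresponding $\rho^\flat$.

b. For exceptional $\rho$, the algebra $\mathcal A$ contains $\operatorname{End}(V_{\rho^\flat-a}\oplus V_{\rho^\flat-c})$ and the central idempotent $1_\rho+1_{\rho^\flat}$.

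In particular $\mathcal A$ contains all family idempotents.

*Proof.* Call two corners of $\lambda$ *linked* if $\mathcal A$ has a nonzero block between the corresponding summands. Corners at equal positions are linked by $\hat e_{n-1}$. For $n=2$, the corners of $((1),(1))$ are linked by $\omega$, and the lemma follows from 3.3. So let $n\ge3$.

*Step 1: Corners $a,b$ with $\operatorname{pos}a<\operatorname{pos}b$ are linked if $\lambda-a-b$ has a corner $z$ with $\operatorname{pos}a\le\operatorname{pos}z\le\operatorname{pos}b$.*

Take a tableau $T$ ending with $z,b,a$. The part of $\omega T$ with last box $b$ is a nonzero multiple of $(1-\hat e_{n-2})s_{n-1}T$. This is nonzero because $\operatorname{pos}z\ge\operatorname{pos}a$.

*Step 2: Two corners of the same component are linked.*

By Step 1 we may assume that they are consecutive, say $b=(i,j)$ and $a=(i',j')$ with $i<i'$. If $j'\le j-2$ or $i'=i+1$, take $z=(i,j-1)$. Otherwise take $z=(i'-1,j')$.

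*Step 3: The remaining case.*

Suppose that both components are nonempty and that no corner of $\alpha$ is linked to a corner of $\beta$. Then all corners have different positions, and no corner lies between two corners from different components. So there are two corners, or there are three with the middle one alone in its component.

If there are two corners, both components are rectangles. By Step 1, the corner of higher position has no left neighbour and the other has no upper neighbour. Their positions are then $\le\frac12$ and $\ge-\frac12$ respectively. This forces $n=2$.

If there are three corners $a,b,c$ in increasing position, then $b$ has neither a left nor an upper neighbour. So its component is a single box. The left neighbour of $c$ is not a corner of $\lambda-c$, and the upper neighbour of $a$ is not a corner of $\lambda-a$. Hence the other component is a rectangle with its corner removed, and that corner has the position of $b$. Thus $\lambda=\rho^\flat$ for an exceptional $\rho$.

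*Step 4: Conclusion.*

By 3.3, the claims now hold for all $\lambda$ with several corners, apart from the idempotent in b. For a rectangle $\rho$, let $\mu$ be $\rho$ without its corner. Subtract from $1_\mu\in J_{n-1}$ the projections onto $V_\mu\subseteq V_\lambda$ that have already been obtained. If $\rho$ is not exceptional, what remains is $1_\rho$. If $\rho$ is exceptional, it is $1_\rho$ plus the projection onto $V_{\rho^\flat-b}$. ∎

## 4 Admissible graphs of type $B_n$

**4.1 Definition (type of a cell):** Suppose that a cell with nonnegative weights is of the form $\Delta(E)$. Then $x=\sum_sx_s$ is an irreducible nonnegative matrix belonging to $J$. Its Perron eigenvalue is simple, so its positive eigenvector $p$ lies in a single simple constituent $V_\lambda$. We call $p$ the *Perron vector* and $\lambda$ the *type* of the cell. (Stembridge uses a Perron–Frobenius constituent in a similar way in [St2].)

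If the type is one-sided, then $e_0$ or $1-e_0$ annihilates $p$ and is therefore zero. In that case all constituents are one-sided on the same side, and every $\sigma_j$ is a scalar.

**4.2 Theorem (orthonormality):** Every admissible $W_n$-graph has the following properties.

a. It is balanced.

b. For all $h\in J$, the element $h^*$ acts on $\mathbb R^V$ as the transpose of $h$.

c. As a $J$-module, $\mathbb R^V$ is the direct sum of the spans of the cells. Each cell belongs to a single family, and on it $x_s=\hat x_s$.

d. The type of each cell is special or one-sided.

*Proof.* For $n=1$ this is clear. Let $n\ge2$ and assume the theorem for the restriction to $W_{n-1}$. We repeatedly use the fact that a symmetric idempotent integer matrix is diagonal. By 3.2.a, the family idempotents of $J_{n-1}$ are therefore diagonal.

*Step 1: Proof of a.*

Let $\Lambda'\subseteq\Lambda_n$ be the stabiliser of $\mathcal O^V$. It contains $\Lambda_{n-1}$ and $C_{n-1}/u$. Let $a\ne b$ be corners of $\lambda$, and let $E_a,E_b\in\Lambda_{n-1}$ be the central idempotents of $\lambda-a$ and $\lambda-b$.

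If $a$ and $b$ have the same position, then $E_b(C_{n-1}/u)E_a\in\Lambda'$ has a unit entry by 3.1.

Otherwise $\lambda-a$ and $\lambda-b$ lie in different families. The diagonal matrix $e_{n-1}$ commutes with the family idempotents, so $E_b(C_{n-1}/u)E_a$ maps $\mathcal O^V$ into $v^{-1}\mathcal O^V$. Hence $E_bC_{n-1}E_a\in\Lambda'$, and it has a unit entry by 3.1.

By 3.3, $\Lambda'$ contains the block of every $\lambda$ with several corners. The rectangles follow by subtraction, as in Step 4 of 3.4. So $\Lambda'=\Lambda_n$.

*Step 2: Statement b holds on $\mathcal A$, and all swaps are nonnegative.*

The first claim follows from the induction hypothesis and 3.2.b. By 3.4 and 3.2.a, the family idempotents of $J_n$ are then diagonal. So are the $1_{\mathbf i}$, which are products of family idempotents of $J_1,\dots,J_n$. The second claim now follows from 3.2.c.

*Step 3: Proof of b.*

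By 3.4 it remains to treat the image of $\epsilon=1_\rho+1_{\rho^\flat}$ for exceptional $\rho$. Write $\lambda=\rho^\flat$, with corners $a,b,c$. Let $\psi$ be the swap that sends a chosen tableau of $\lambda$ ending in $b,a$ to one ending in $a,b$. Let $\psi'$ be the swap that sends a chosen tableau ending in $c,b$ to one ending in $b,c$. Divide both by $\sqrt2$, so that they are partial isometries in the tableau bases.

Both swaps vanish on rectangles. They also vanish on the other exceptional $\rho^\flat$. Indeed, on an exceptional $\rho^\flat$ a swap of the last two letters at distance one must involve the box $b$. The first $n-2$ boxes then lie in the component of $\rho$, and the first letter of the word determines that component. Hence $\psi(1-\epsilon)$ and $\psi'(1-\epsilon)$ lie in $\mathcal A$, and they have norm $\le1$ on $\mathbb R^V$.

We claim that $\|\psi\|\le1$. If not, the top eigenspace of $\psi^{\mathrm T}\psi$ lies in the $J_{n-1}$-isotypic component of $\lambda-a$. As $\psi$ is nonnegative, this eigenspace contains a nonzero nonnegative vector. That vector is not orthogonal to the sum of the Perron vectors of the $W_{n-1}$-cells, which is strictly positive. By induction, $\lambda-a$ is then special or one-sided.

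However, $\lambda-a$ and $\lambda-c$ are not one-sided, and they have violations. If $b$ lies in $\beta$, their first component contains $(2,2)$ or $(3,1)$; the other case is the transpose. This proves the claim. The same argument with $\psi'\psi'^{\mathrm T}$ and $\lambda-c$ gives $\|\psi'\|\le1$.

Write the $\lambda$-isotypic component as $V_\lambda\otimes P$. By induction, the standard form on $V_{\lambda-y}\otimes P$ is the product of the tableau form with a form $B_y$ on $P$, for $y=a,b,c$, and these three subspaces are orthogonal. By 3.4.b we have $B_a=B_c$. The two norm bounds give $B_c\le B_b\le B_a$. So all three forms are equal.

Consequently the contraction $\psi'$ preserves the norm of $T\otimes y$ for all $y\in P$, where $T$ is the chosen tableau ending in $c,b$. Such vectors are orthogonal to $\ker\psi'$, which contains the $\rho$-isotypic component. They generate $V_{\lambda-b}\otimes P$ under $J_{n-1}$. So the $\rho$-isotypic and $\lambda$-isotypic components are orthogonal. On the former, $J_n$ acts through $J_{n-1}$. This proves b.

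*Step 4: Proof of c.*

The family idempotents are diagonal, so each $F^{\ge N}$ is spanned by vertices. By Theorem 2.4, no edge decreases $N$, and the edges that preserve $N$ are given by the $\hat x_s$. The $\hat x_s$ and $\hat e_s$ generate $J$. By b, the complement of a $J$-stable set of vertices is $J$-stable. Hence the vertices with a given value of $N$ form a disjoint union of cells, and c follows.

*Step 5: Reduction of d to four cases.*

Consider a cell with Perron vector $p$ and type $\lambda=(\alpha,\beta)$. Suppose that $\lambda$ is neither special nor one-sided. The projection of $p$ onto a $W_{n-1}$-cell is a positive vector, and this projection commutes with $J_{n-1}$. So the type of every $W_{n-1}$-cell has the form $\lambda-a$ for a corner $a$.

Suppose first that two corners have the same position. Choose a word of $\lambda$ whose last two letters are this position. On its word space, $\sigma_{n-1}$ anticommutes with the diagonal matrix $2e_{n-1}-1$, so it has zero diagonal there. A $W_{n-1}$-cell meeting this space is therefore not of one-sided type, by 4.1. By induction, $\lambda-a$ is special for one of the two corners, $a$.

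Removing a corner preserves all other violations, so $a$ is the only violation of $\lambda$. Say $a=(i,j)\in\beta$; the other case is the transpose. Since $(i,j-1)\notin\alpha$, the other corner is $(i-r,j-1-r)\in\alpha$ with $r\ge1$. But then $(i-1,j)\in\beta$ is a second violation, a contradiction.

So all corners have different positions, and by induction every $\lambda-a$ is special or one-sided. Fix a violation $y$. Every corner other than $y$ must be the only box of its component. Hence one component is a single box and the other is a rectangle with corner $y$. In particular the violation is unique. This leaves
$$((1),(3)),\qquad((2,2),(1)),\qquad((1,1,1),(1)),\qquad((1),(2,2)).$$

*Step 6: The four cases do not occur.*

If $|i_j-i_{j+1}|=1$, then $(1-\sigma_j\sigma_{j+1})1_{\mathbf i}$ is $\psi^*\psi$ or $\psi\psi^*$ for a swap $\psi$. It is therefore a nonnegative matrix. If $|i_j-i_{j+1}|\ge2$, the swap and its inverse $\psi^*$ are both nonnegative.

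Let $\lambda=((1),(3))$ and $\mathbf i=(-\frac12,\frac12,\frac12,\frac32)$. On $1_{\mathbf i}V_\lambda$ we have $\sigma_1=\sigma_4=-1$ and $\sigma_3=-\sigma_2$. Taking $j=1$ and $j=3$, we see that both $1+\sigma_2$ and $1-\sigma_2$ preserve the nonnegative vectors of $1_{\mathbf i}V_\lambda$. The vector $m=e_21_{\mathbf i}p$ is nonzero and nonnegative. The nonzero vector $\sigma_2m$ is supported on vertices with $e_2=0$. So $m+\sigma_2m$ and $m-\sigma_2m$ cannot both be nonnegative, a contradiction.

Let $\lambda=((2,2),(1))$, and put
$$\mathbf i=(\tfrac12,-\tfrac12,-\tfrac12,\tfrac32,\tfrac12),\qquad\mathbf i'=(\tfrac12,\tfrac32,-\tfrac12,-\tfrac12,\tfrac12).$$
On $1_{\mathbf i}V_\lambda$, the operator $1-\sigma_1\sigma_2=1-\sigma_2$ preserves nonnegative vectors. On $1_{\mathbf i'}V_\lambda$, so does $1-\sigma_4\sigma_5=1+\sigma_3$. Two swaps at distance two lead from $\mathbf i'$ to $\mathbf i$, and they conjugate the latter operator to $1+\sigma_2$. We obtain the same contradiction.

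The last two cases follow by negating all positions and signs. ∎

**4.3 Theorem (left cells in type $B$; Lusztig, see [L2, §3], [L3, Ch. 22]):** For each family there is an integer $k\ge0$ with $k(k+1)\le n$, and an indexing of the family by the $(k+1)$-subsets of $\{1,\dots,2k+2\}$ that contain $2k+2$, with the following properties.

a. All spaces $t_dV_\lambda$ have dimension $\le1$. The set $\mathcal F_d=\{\lambda\mid t_dV_\lambda\ne0\}$ consists of the subsets that meet each arc of a noncrossing perfect matching $\iota_d$ exactly once. Every noncrossing perfect matching occurs.

b. The basis elements of $t_dJt_d$ form an elementary abelian group $G_d$ of order $2^k$. The special character $\lambda$ of the family lies in every $\mathcal F_d$, and $G_d$ acts trivially on $t_dV_\lambda$.

**4.4 Lemma (factorisation):** For $d,d'$ in one two-sided cell, define $\delta=\delta(d,d')$ by $|\mathcal F_d\cap\mathcal F_{d'}|=2^{k-\delta}$. Let $t$ be a basis element of $t_{d'}Jt_d$.

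a. The basis of $t_{d'}Jt_d$ is the orbit $tG_d$. The element $t^*t$ is the sum of the $2^\delta$ elements of the stabiliser of $t$. It acts on $t_dV_\lambda$ by $2^\delta$ if $\lambda\in\mathcal F_{d'}$, and by $0$ otherwise.

b. $t$ is a product of basis elements with $\delta\le1$.

*Proof.* a. The group $G_d$ permutes the basis of $t_{d'}Jt_d$. The permutation module is multiplicity free, with constituents indexed by $\mathcal F_d\cap\mathcal F_{d'}$. So the action is transitive. The coefficient of $g$ in $t^*t$ is the coefficient of $t$ in $tg$. The claims follow.

b. We use the surgery on matchings familiar from Khovanov's arc ring [Kh]. The union $\iota_d\cup\iota_{d'}$ consists of $k+1-\delta$ cycles. Let $\delta\ge2$, and let $\{i,j\}$ be a shortest arc of $\iota_{d'}$ that is not in $\iota_d$. All points between $i$ and $j$ are matched among themselves by common arcs.

Replace the arcs $\{i,i'\}$ and $\{j,j'\}$ of $\iota_d$ by $\{i,j\}$ and $\{i',j'\}$. This gives a noncrossing matching $\iota_{d''}$ with
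$$\delta(d,d'')=1,\qquad\delta(d'',d')=\delta-1,\qquad\mathcal F_d\cap\mathcal F_{d'}\subseteq\mathcal F_{d''}.$$
Let $h$ be the product of a basis element of $t_{d'}Jt_{d''}$ and one of $t_{d''}Jt_d$. By a, $h^*h$ and $t^*t$ act alike on every $V_\lambda$, so they are equal. Comparing coefficients of $t_d$ shows that the squares of the coefficients of $h$ sum to $1$. So $h$ is a basis element, and $t\in hG_d$. Induction on $\delta$ finishes the proof. ∎

**4.5 Proof of the main theorem.**

*Step 1: Cells of one-sided type.*

By 4.1, $s_0$ lies in all labels or in none. The cell is then an admissible $\mathfrak S_n$-cell, and hence a Kazhdan–Lusztig cell by [Ng]. Conversely, every graph in list a is an admissible $W$-cell, because a scalar $T_0$ satisfies the braid relations.

*Step 2: Cells of special type.*

By 4.2 and 3.2.a, each $t_d$ is diagonal, and $G_d$ acts by signed permutations on the set $V_d$ of vertices fixed by $t_d$. It fixes the positive vector $p_d=t_dp$, so it acts by permutations.

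Every operator $t_dx^rt_d$ lies in $\mathbb R[G_d]$. Since the cell is strongly connected, $V_d$ is a single orbit. So $p_d$ is constant on $V_d$.

Given $d$ and $d'$, choose $r$ with $t_{d'}x^rt_d\ne0$ on the cell. This is a nonnegative matrix. It is also a nonnegative combination of basis elements of $t_{d'}Jt_d$, and these all act alike on $p_d$ by 4.4.a. Hence each basis element $t$ of $t_{d'}Jt_d$ maps $p_d$ to a positive multiple of $p_{d'}$.

Let $\delta(d,d')\le1$ and $\xi\in V_d$. The integer vector $t\xi$ satisfies
$$(t\xi,t\xi)=(t^*t\xi,\xi)\le2,\qquad(t\xi,p_{d'})=(\xi,t^*p_{d'})>0 .$$
An integer vector of squared length at most $2$ with positive coordinate sum is nonnegative. By 4.4.b, all $t_w$ therefore act by matrices over $\mathbb N$. So the cell is the graph of a based module, which is transitive because the cell is strongly connected.

*Step 3: Based modules give admissible cells.*

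In a transitive based module the $\hat e_s$ are diagonal and the $\hat x_s$ are matrices over $\mathbb N$. Three further properties are needed: $\hat x_s=\hat e_s\hat x_s(1-\hat e_s)$, the weights do not depend on $s$, and they are symmetric for incomparable labels. Each is an identity in $J$ between blocks of the $\hat x_s$ and $\hat x_s^*$. These identities hold because they hold in all left cells.

The graph is strongly connected, since the $\hat e_s$ and $\hat x_s$ generate $J$. For the same reason it determines the based module.

By 3.1, the substitution $v\mapsto-v$, $T_s\mapsto-T_s$ fixes every irreducible character of $H$. It replaces $x_s$ by $-x_s$. Setting $u=0$ in the characteristic polynomial of $\sum_sC_s$, we find that $x$ and $-x$ have the same spectrum. By Perron–Frobenius the graph is bipartite.

*Step 4: The overlap.*

A based module contains the special character of its family, because a permutation module of $G_d$ contains the trivial character. The only special one-sided bipartitions are $((n),\emptyset)$ and $(\emptyset,(1^n))$. ∎

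**4.6 Corollary:** Let $W$ be of type $B_n$.

a. The character of an admissible cell is multiplicity free and lies in a single family. Either it contains the special character of that family, or it is irreducible and one-sided.

b. A cell of special type is a Kazhdan–Lusztig left cell if and only if some $G_d$ acts freely on $V_d$. This always holds if $k\le1$.

c. For $n\le5$, the admissible cells are the Kazhdan–Lusztig cells and the graphs in list a.

*Proof.* a. For special type, each $V_d$ is a transitive set for the abelian group $G_d$. For one-sided type, use [Ng].

b. Left cells have the stated property. Conversely, let $G_d$ act freely on $V_d$ and let $\xi\in V_d$. For basis elements $t,t'$ of $Jt_d$, the product $(t\xi,t'\xi)$ is the coefficient of $t_d$ in $t'^*t$. So the vectors $t\xi$ are orthonormal vectors over $\mathbb N$, that is, distinct vertices. They span a submodule, so they exhaust the cell.

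Now let $k=1$ and $\delta(d,d')=1$. If neither $G_d$ nor $G_{d'}$ acted freely, then $V_d$ and $V_{d'}$ would be single vertices. A basis element of $t_{d'}Jt_d$ would then act by an integer with square $2$, which is impossible. The case $k=0$ is trivial.

c. For $n\le5$ every family has $k\le1$. ∎
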